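\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\dS}{\dot\Sigma}
\newcommand{\CE}{\mathcal E}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CW}{\mathcal W}
\newcommand{\Minj}{\mathcal M^{\mathrm{inj}}}
\newcommand{\Leg}{\mathfrak{Leg}(\vec\gamma)}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ev}{Ev}

\begin{document}

\title[Transversality of bordered contact instantons]
{A short proof of the generic transversality theorems for bordered contact instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

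\begin{abstract}
We give short proofs of Oh's three theorems on contact instantons with Legendrian
boundary: the structure of the universal moduli space, transversality for a generic
CR almost complex structure or a generic Legendrian link, and submersivity of the
evaluation maps. All three are read off from one first order system of
Cauchy--Riemann type satisfied by the cokernel. We use neither the contact triad
connection, nor Aronszajn's theorem, nor distributions with point support. The
genericity statements require no injectivity hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\lambda$ be a contact form on a manifold $M$ of dimension $2n+1$. Write
$\xi=\ker\lambda$ and $\omega=d\lambda$, and let $\pi:TM\to\xi$ be the projection
along the Reeb field $R_\lambda$. A complex structure $J$ on $\xi$ is \emph{adapted}
if $\langle\cdot,\cdot\rangle=\omega(\cdot,J\cdot)$ is a metric on $\xi$. The adapted
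structures of class $C^m$ form a space $\CJ^m$. (For noncompact $M$ and finite $m$,
take those at bounded $C^m$ distance from a given one. Only compactly supported
variations will be used.)

Let $(\dS,j)$ be a compact connected bordered Riemann surface, of any genus, with
$s\geq1$ boundary points removed. Near each puncture we fix strip-like coordinates
$(\tau,t)\in[0,\infty)\times[0,1]$ and use the flat metric. Let $\vec R$ be a
Legendrian link, that is, a compact Legendrian submanifold. To the punctures we assign
Reeb chords $\vec\gamma=(\gamma_1,\dots,\gamma_s)$,
\[
\dot\gamma_a=T_aR_\lambda(\gamma_a),\qquad \gamma_a(0),\gamma_a(1)\in\vec R,
\qquad T_a\neq0 .
\]
The sign of $T_a$ is the sign of the puncture. The chords are always assumed
\emph{nondegenerate}: the linearized Reeb flow takes $T_{\gamma_a(0)}\vec R$ to a
complement of $T_{\gamma_a(1)}\vec R$ in $\xi$.

\begin{defn}
Fix $k\geq2$ and $p>2$. Let $\CW$ be the Banach manifold of maps
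$w:(\dS,\del\dS)\to(M,\vec R)$ that are locally $W^{k,p}$ and differ from
$\gamma_a(t)$ by a $W^{k,p}$ term on the $a$-th end. A \emph{contact instanton}, or
simply a \emph{solution}, is a zero in $\CW$ of
\[
\Upsilon(w)=\bigl(\pi\,dw+J\pi\,dw\circ j,\ d(w^*\lambda\circ j)\bigr)
\in W^{k-1,p}\oplus W^{k-2,p}.
\]
The moduli space is \emph{transversal} if the linearization $D_w$ of $\Upsilon$ is
onto at every solution.
\end{defn}

This is the setting of Oh's paper \cite{Oh2}, whose main results are Theorems 1.5,
1.7 and 1.8 there. We reprove all three, using no result of that paper. As there,
$j$ is held fixed. Letting it vary only enlarges the images of the operators that we
show to be onto.

\subsection{Fredholm theory and the universal moduli space}

We call $w$ \emph{somewhere injective} if $w^{-1}(w(z))=\{z\}$ for all $z$ in some
nonempty open set. This is the property used in \cite[Section 7]{Oh2}.

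\begin{thm}\label{thm:A}
Let $\ell\geq1$, and regard $\Upsilon$ as a $C^\ell$ section over
$\CW\times\CJ^{k+\ell}$. The somewhere injective solutions form an open subset
$\Minj$ of its zero set, and the following hold.
\begin{enumerate}
\item The linearization in $(w,J)$ is onto at each point of $\Minj$. A fortiori so
is the linearization in $(w,J,\vec R)$.
\item $\Minj$ is a $C^\ell$ Banach manifold.
\item $D_w$ is Fredholm, and the projection $\Minj\to\CJ^{k+\ell}$ is a Fredholm map
whose index at $(w,J)$ is that of $D_w$.
\end{enumerate}
\end{thm}

An element of the cokernel consists of a $\xi$-valued form $\eta$ and a function $g$.
The point of our treatment is that $\eta$ and the \emph{gradient} of $g$ together
solve a homogeneous system of Cauchy--Riemann type. The mixed order of the equation
then plays no further role. The way in which the vanishing of $\eta$ forces that of
$g$ is borrowed from the transversality proofs in symplectizations of Dragnev
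\cite{Dr} and Bourgeois \cite[Appendix]{Bo}; see also \cite[Lecture 8]{We}.

\subsection{Transversality for generic $J$ and for generic boundary condition}

A link is in \emph{general position} if its chords do not overlap, by which we mean
that no Reeb trajectory meets it at three different times (compare
\cite[Definition 4.1]{Oh2}). We call $\gamma_a$ \emph{isolated} if it is an embedded
arc disjoint from $\gamma_b$ for every $b\neq a$. Let $\Leg$ be the space, with the
$C^\infty$ topology, of links that meet $\bigcup\gamma_a$ exactly in the endpoints of
the chords and for which these chords are nondegenerate.

\begin{thm}\label{thm:B}
Assume one of the following.
\begin{enumerate}
\item[(a)] $\dS$ is a punctured disc, its boundary arcs are assigned to disjoint
Legendrians $R_1,\dots,R_s$, and $\vec R=R_1\cup\dots\cup R_s$ is in general position.
\item[(b)] $\dS$ is arbitrary and some $\gamma_a$ is isolated.
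\end{enumerate}
For fixed $\vec R$, the moduli space is transversal for a residual set of
$J\in\CJ^\infty$. For fixed $J\in\CJ^\infty$, it is transversal for a residual set of
links in $\Leg$. Moreover, Theorem \ref{thm:A} holds with $\Minj$ replaced by the
whole zero set.
\end{thm}

Case (a) is \cite[Theorem 1.7]{Oh2}. The chords may also be allowed to move with the
link (Remark \ref{rem:moving}).

The argument in \cite{Oh2}, modelled on \cite{Oh1}, treats only solutions that are
somewhere injective along the boundary. It proceeds by asserting that the
linearization in $(w,\vec R)$ is onto at each of them
\cite[proof of Theorem 4.3]{Oh2}. We do not reprove that intermediate statement.
Indeed, with the chords fixed, surjectivity can fail even at an embedded solution
(Example \ref{exm:square}). Instead we compare two rates of decay at a single
puncture. This requires a generic condition on one chord and no injectivity.

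Working near a puncture is an established device. It is used to find injective points
in \cite[Appendix]{Bo} and \cite[Proposition 3.13]{DR}, and to perturb Legendrians of
$\R^{2n+1}$ in \cite{EES}. We have not seen the nonresonance argument of Section
\ref{sec:bdy} elsewhere.

\subsection{Transversality of the evaluation maps}

\begin{thm}\label{thm:C}
The maps $\Ev^+:\Minj\times\Int\dS\to M$ and
$\Ev_\del:\Minj\times\del\dS\to\vec R$ given by $(w,J,z)\mapsto w(z)$ are
submersions.
\end{thm}

In \cite[Sections 7--9]{Oh2}, and again in \cite{Oh3}, the cokernel lies in a Sobolev
space of negative order, and delta functions at the marked point have to be excluded.
We give the contact component of a variation one derivative and its Reeb component
two. The cokernel then consists of $L^q$ functions, as it does for holomorphic curves
in \cite[Section 3.4]{MS}. One short proposition now proves Theorem \ref{thm:A} and
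both halves of Theorem \ref{thm:C}.

\subsection{Review of the standard analysis}

Besides the implicit function theorem, Sard's theorem and basic spectral theory, we
quote the following facts.

\smallskip
\noindent\textbf{(E1) Linear theory} \cite{Fl,LM,MS,Se}. Let $1<p<\infty$. Consider a
real linear Cauchy--Riemann operator over $\dS$ with Lagrangian boundary condition,
converging on each end to $\del_\tau+A$ with $A$ self-adjoint and invertible. It is
Fredholm from $W^{k,p}$ to $W^{k-1,p}$, $k\geq1$. On $\R\times[0,1]$ the operator
$\del_\tau+A$ is itself an isomorphism. The Dirichlet Laplacian
$W^{k,p}\cap W_0^{1,p}\to W^{k-2,p}$ of $\dS$ is an isomorphism for $k\geq2$. Weak
solutions of these problems and of their adjoints obey the usual $L^p$ estimates and
regularity theorems up to the boundary.

\smallskip
\noindent\textbf{(E2) Similarity principle} \cite[Section 2.3]{MS}. Let $U$ be a
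$\C^d$-valued $W^{1,p}$ function on a disc, $p>2$, with
$|\pm\del_\tau U+i\del_tU|\leq C|U|$. Then either $U\equiv0$, or near each point
$z_0$ the function $|U|$ is comparable to $|z-z_0|^m$ for an integer $m\geq0$. By
reflection the same holds on a half-disc if $U$ is real on the diameter.

\smallskip
\noindent\textbf{(E3) Regularity} \cite[Theorem B.4.1]{MS}. Solutions are of class
$C^{m-1}$ up to the boundary if $J\in\CJ^m$, $3\leq m\leq\infty$. Indeed, a local
primitive of $w^*\lambda\circ j$ lifts $w$ to a pseudoholomorphic curve in
$\R\times M$ with boundary on $\R\times\vec R$.

\part{Mapping transversality}

\section{Fredholm theory}

In this section $w$ is a solution. We often write $i$ for the action of $J$ on $\xi$.
Conformal coordinates $\tau+it$ are always chosen so that $t$ is locally constant on
the boundary.

\subsection{The linearized operator}

Take any Hermitian connection $\nabla$ on $\xi$. Let $\Theta=d^\nabla\pi$ be the
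exterior derivative of the $\xi$-valued one-form $\pi$. For a variation
$Y=\zeta+fR_\lambda$ with $\zeta\in w^*\xi$, Cartan's formula gives
\[
\delta(\pi\,dw)=\nabla\zeta+\Theta(Y,dw),\qquad
\delta(w^*\lambda)=df+\omega(\zeta,dw).
\]
Put $X=\pi\del_\tau w$, so that $\pi\del_tw=JX$. Represent a $(0,1)$-form by its
value on $\del_\tau$, and a two-form by its coefficient of $dt\wedge d\tau$. Then
\begin{equation}\label{eq:D}
D_wY=\bigl(P\zeta+fBX,\ \
\Delta f-\del_\tau\langle\zeta,JX\rangle+\del_t\langle\zeta,X\rangle\bigr),
\end{equation}
where $\Delta=\del_\tau^2+\del_t^2$ and
\begin{align*}
P\zeta&=\nabla_\tau\zeta+J\nabla_t\zeta+\Theta(\zeta,\del_\tau w)+J\Theta(\zeta,\del_tw),\\
BX&=\Theta(R_\lambda,X)+J\Theta(R_\lambda,JX).
\end{align*}
The boundary conditions are $\zeta\in T\vec R$ and $f=0$.

Local translates of $w$ solve the equation, so $D_w(\del_\tau w)=0$. Thus
\begin{equation}\label{eq:X}
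PX=-\lambda(\del_\tau w)BX,\qquad X=\del_\tau w\in T\vec R\ \text{ on }\del\dS .
\end{equation}
By (E2), either $X\equiv0$ or the zeros of $X$, including those on the boundary, are
isolated and of finite order.

Consider an end with chord $\gamma$ of action $T$. For the map
$(\tau,t)\mapsto\gamma(t)$ we have $P=\del_\tau+A$, where
\[
A\zeta=J\bigl(\nabla_t\zeta+\Theta(\zeta,\dot\gamma)\bigr)
=TJ\mathcal L_{R_\lambda}\zeta .
\]
Since the Reeb flow preserves $\omega$,
\begin{equation}\label{eq:sym}
\tfrac d{dt}\,\omega(v,v')=\langle Av,v'\rangle-\langle v,Av'\rangle .
\end{equation}
With boundary values in $T\vec R$, the operator $A$ is therefore self-adjoint. It is
invertible by nondegeneracy.

Choose unitary frames of $\xi$ near $\gamma(t)$, depending smoothly on $t$, whose
real span is $T\vec R$ along $\vec R$ when $t=0,1$. Pull them back by $w$. In these
frames $P$ and its formal adjoint are
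\begin{equation}\label{eq:end}
P=\del_\tau+A+O(\epsilon),\qquad P^*=-\del_\tau+A+O(\epsilon).
\end{equation}
The errors are operators of order zero, and
\[
\epsilon=\operatorname{dist}(w,\gamma(t))+|X|+|\chi|,\qquad
\chi=\lambda(\del_tw)-T+i\lambda(\del_\tau w).
\]
By the Sobolev embedding, $\epsilon\to0$ uniformly as $\tau\to\infty$.

Let $\CE$ be the space of all $Y$ with $\zeta\in W^{1,p}$ and $f\in W^{2,p}$ that
satisfy the boundary conditions.

\begin{prop}\label{prop:fred}
The operators $D_w:T_w\CW\to W^{k-1,p}\oplus W^{k-2,p}$ and
$D_w:\CE\to L^p\oplus L^p$ are Fredholm. If $Y\in\CE$ and
$D_wY\in W^{k-1,p}\oplus W^{k-2,p}$, then $Y\in T_w\CW$.
\end{prop}

\begin{proof}
In both settings $f\mapsto fBX$ is compact, by Rellich's lemma and the decay of
$X\in W^{k-1,p}$. Without this term \eqref{eq:D} is triangular, and its diagonal
entries $P$ and $\Delta$ are Fredholm by (E1). For the last claim, apply elliptic
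regularity to the two components in turn.
\end{proof}

\subsection{The adjoint equation}

Let $1/p+1/q=1$. A functional on $L^p\oplus L^p$ is a pair $(\eta,g)$ of a
$(0,1)$-form and a function, both in $L^q$. Put
\[
V=\eta(\del_\tau),\qquad \psi=\del_tg-i\del_\tau g .
\]

\begin{lem}\label{lem:adj}
Let $\Gamma\subset\dS$ be finite. Suppose that $(\eta,g)$ annihilates $D_wY$ for all
$Y\in\CE$ with $Y|_\Gamma=0$. Then on $\Int\dS\setminus\Gamma$ the pair $(V,\psi)$
is locally $W^{1,p}$ and satisfies
\begin{equation}\label{eq:adj}
P^*V=\psi X,\qquad(-\del_\tau+i\del_t)\psi=-i\langle V,BX\rangle .
\end{equation}
If $X\not\equiv0$ and $\eta$ vanishes on a nonempty open set, then $(\eta,g)=0$.
\end{lem}

\begin{proof}
Testing \eqref{eq:D} with $\zeta$ gives the first equation. Testing with $f$ gives
$\Delta g=-\langle V,BX\rangle$, which is the second. In particular $\psi$ is locally
$L^q$. Now \eqref{eq:adj} is a homogeneous system with principal part
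$-\del_\tau+i\del_t$ and locally bounded coefficients, and the regularity follows.

If $V=0$ on an open set, then $\psi X=0$ there. So $\psi=0$ there, because the zeros
of $X$ are isolated. By (E2), $(V,\psi)$ vanishes on the connected set
$\Int\dS\setminus\Gamma$. Hence $\eta=0$ and $g$ is constant almost everywhere. The
constant is zero since $g\in L^q$ and $\dS$ has infinite area.
\end{proof}

\subsection{Asymptotic behaviour at a puncture}

For a function $U$ on a half-strip, let $\rho(U)$ be the supremum of those $\beta$
for which $U=O(e^{-\beta\tau})$ uniformly in $t$. We write $O^+(\beta)$ for a term
with $\rho>\beta$. The next lemma is classical \cite{AN,RS}, and we include its proof.

\begin{lem}\label{lem:ode}
Let $A=\pm i\frac d{dt}+S(t)$, with $S(t)$ symmetric, act on $\C^d$-valued functions
that are real at $t=0,1$. Let $U$ be $C^1$ on a half-strip and real on its two edges,
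and put $F=\del_\tau U+AU$.
\begin{enumerate}
\item If $\rho(U)\geq\beta$ and $F=O^+(\beta)$, then
$U=e^{-\beta\tau}v(t)+O^+(\beta)$ with $v\in\ker(A-\beta)$.
\item Suppose that $U\to0$ and $|F|\leq o(1)|U|$ as $\tau\to\infty$. Then
$\rho(U)<\infty$ unless $U=0$ for large $\tau$. If $A$ is invertible, then
$\rho(U)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By the local elliptic estimates it suffices to prove decay of the norm $\|\cdot\|$
of $L^2[0,1]$.

(1) Choose $\beta'\in(\beta,\rho(F))$ with no eigenvalue in $(\beta,\beta']$. Let the
subscripts $\pm$ denote the spectral components above and below $\beta'$. Variation
of constants gives $\|U_+\|=O(e^{-\beta'\tau})$. The integral
$I=\int_\tau^\infty e^{(\sigma-\tau)A}F_-(\sigma)\,d\sigma$ obeys the same bound. The
sum $U_-+I$ solves the homogeneous equation and decays at rate at least $\beta$. So
its only eigencomponent is the one with eigenvalue $\beta$.

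(2) Let $\beta$ have distance at least $\delta>0$ from the spectrum, and suppose that
$u=e^{\beta\tau}U\to0$. Split $u=u_++u_-$ at $\beta$. Choose $\tau_0$ so that
$|F|\leq\frac\delta2|U|$ for $\tau\geq\tau_0$. In that range
$\frac d{d\tau}(\|u_-\|^2-\|u_+\|^2)\geq\delta\|u\|^2$, and so
\[
\delta\int_\tau^\infty\|u\|^2\leq\|u(\tau)\|^2 .
\]
If $A$ is invertible we may take $\beta=0$, and this inequality gives exponential
decay. In general $A$ has $O(b)$ eigenvalues in $[0,b]$, being a bounded perturbation
of $\pm i\frac d{dt}$. So if $\rho(U)=\infty$, we can let $\beta\to\infty$ with
$\delta$ and $\tau_0$ fixed. The inequality at $\tau_0$ then forces $U=0$ for
$\tau>\tau_0$.
\end{proof}

\begin{prop}\label{prop:asymp}
If $X\not\equiv0$, then on each end $\epsilon=O^+(0)$ and
\[
X=e^{-\mu\tau}v(t)+O^+(\mu),
\]
where $\mu>0$ is an eigenvalue of $A$ and $v$ is an eigenfunction, nowhere zero.
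\end{prop}

\begin{proof}
By \eqref{eq:X}, \eqref{eq:end} and Lemma \ref{lem:ode}(2), $\mu=\rho(X)$ is positive
and finite. The function $\chi$ is real on the edges and tends to $0$. The equations
$d(w^*\lambda)=|X|^2d\tau\wedge dt$ and $d(w^*\lambda\circ j)=0$ say that
$(\del_\tau+i\del_t)\chi=|X|^2$ (compare \cite{OY}). So $\chi=O^+(0)$ by Lemma
\ref{lem:ode}(1). Integrating $\del_\tau w=X+(\operatorname{Im}\chi)R_\lambda$ gives
$\epsilon=O^+(0)$. Now apply Lemma \ref{lem:ode}(1) to $X$ with $\beta=\mu$. The
resulting $v$ is nonzero since $\rho(X)=\mu$. It has no zeros since it solves a
linear ordinary differential equation.
\end{proof}

\subsection{The parameter spaces}\label{subsec:param}

The space $\CJ^m$ is modelled on the symmetric endomorphisms $L$ of $\xi$ with
$LJ=-JL$. The derivative of $\Upsilon$ in the direction $L$ is $(LJX,0)$.

Given $\vec R\in\Leg$, identify a thin neighbourhood of it with a neighbourhood of
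the zero section of $J^1\vec R$, preserving the contact forms. The chords meet this
neighbourhood only in the fibres over their endpoints. The nearby points of $\Leg$
are the graphs $\vec R_h$ of $j^1h$, where $h\in C^\infty(\vec R)$ is small and
$j^1h=0$ at those endpoints. Fibrewise translation by $j^1h$, cut off away from
$\vec R$, is a diffeomorphism $\Psi_h$ that fixes the chords and takes $\vec R$ to
$\vec R_h$. So the problem for $\vec R_h$ reads $\Upsilon(\Psi_h\circ w)=0$ with
$w\in\CW$. Its derivative in the direction $h$ is the expression \eqref{eq:D} applied
to $Z_h\circ w$, where $Z_h=\frac d{d\sigma}|_{\sigma=0}\Psi_{\sigma h}$. Along
$\vec R$,
\begin{equation}\label{eq:Z}
\lambda(Z_h)=h,\qquad\omega(\cdot,Z_h)|_{T\vec R}=dh .
\end{equation}

We use the Sard--Smale argument \cite{Sm} in the following form.

\begin{lem}\label{lem:sard}
Let the parameter $b$ range over $\CJ^\infty$ or over $\Leg$. For $b$ in a residual
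set, $D_w$ is onto at every solution $(w,b)$ at which the linearization in $(w,b)$ is
onto.
\end{lem}

\begin{proof}
Near such a solution, the directions in $w$ and a fixed finite dimensional space $Q$
of parameter directions suffice for surjectivity. Fredholm maps are locally proper.
Applying this in a $C^m$ completion of the parameter space, we find a smaller closed
neighbourhood in the zero set on which the projection to $b$ is proper. Its points
with $D_w$ not onto therefore project to a closed set. By Sard's theorem this set has
measure zero in each translate of $Q$, so it is nowhere dense. Countably many such
neighbourhoods suffice.
\end{proof}

\section{Transversality under perturbation of $J$}

Call an interior point $z$ \emph{good} if $X(z)\neq0$, $w^{-1}(w(z))=\{z\}$, and
$w(z)$ lies on none of the $\gamma_a$. Near such a point $w$ is an embedding. Since
$w$ is proper over the complement of the chords, small neighbourhoods of $w(z)$ pull
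back to small neighbourhoods of $z$. Hence goodness is an open condition on $(w,z)$,
and it implies somewhere injectivity.

Conversely, let $w$ be somewhere injective. Then $dw$ has rank two somewhere, so
$X\not\equiv0$. The open set of injective points contains a disc on which $X\ne0$,
and the image of this disc is not contained in the chords. So there is a good point.
In particular $\Minj$ is open in the zero set.

\begin{prop}\label{prop:J}
Let $w$ be a somewhere injective solution and $\Gamma\subset\dS$ a finite set. Then
\[
(Y,L)\longmapsto D_wY+(LJX,0),\qquad Y\in T_w\CW,\quad Y|_\Gamma=0,
\]
maps onto $W^{k-1,p}\oplus W^{k-2,p}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:fred} it suffices to prove this with $Y\in\CE$ and target
$L^p\oplus L^p$. The condition $Y|_\Gamma=0$ is closed and of finite codimension, so
the image is closed and of finite codimension. Let $(\eta,g)$ annihilate it.

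Suppose that $V(z)\neq0$ at a good point $z\notin\Gamma$. There is an $L$ with
$LJX=V$ at $z$, because a complex symmetric matrix can have any first column.
Multiply $L$ by a nonnegative bump function with small support around $w(z)$. Then
$\int\langle V,LJX\rangle>0$, a contradiction. So $\eta$ vanishes on a nonempty open
set, and $(\eta,g)=0$ by Lemma \ref{lem:adj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) is the case $\Gamma=\emptyset$, and (2) follows by the implicit function
theorem. The tangent space of $\Minj$ is $\{(Y,L):D_wY+(LJX,0)=0\}$. Its projection
to $L$ has kernel $\ker D_w$. By (1), the map $L\mapsto(LJX,0)$ identifies the
cokernel of this projection with that of $D_w$. With Proposition \ref{prop:fred},
this proves (3).
\end{proof}

\begin{lem}\label{lem:inj}
If some chord $\gamma=\gamma_a$ is isolated, then every solution has $X\not\equiv0$
and is somewhere injective.
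\end{lem}

\begin{proof}
If $X\equiv0$, then $w$ is constant on each boundary arc. So $\gamma(0)$ equals
$\gamma(1)$ or an endpoint of another $\gamma_b$, which is excluded.

Take coordinates $(x,y)\in\R^{2n}\times\R$ near $\gamma$ with $TR_\lambda=\del_y$ and
$\gamma(t)=(0,t)$. Along $w$ we have $\del_\tau x=dx(X)$ and $\del_tx=dx(JX)$.
Proposition \ref{prop:asymp} gives $x=-\mu^{-1}e^{-\mu\tau}(dx(v)+o(1))$ on the end.
Hence the Jacobian of $(\log|x|,y)$ with respect to $(\tau,t)$ is
\[
\begin{pmatrix}-\mu+o(1)&O(1)\\ o(1)&1+o(1)\end{pmatrix}.
\]
For large $\tau_0$, its average over any segment in $E=\{\tau>\tau_0\}$ is
invertible. So $w|_E$ is injective.

The set $w^{-1}(\gamma)$ is countable, since $x\circ w$ is an immersion wherever
$X\neq0$. The closure $K$ of $w(\dS\setminus E)$ lies in the union of $w(\dS)$ and
the other chords, so it misses a point of $\gamma$. Thus $w^{-1}(M\setminus K)$ is a
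nonempty open subset of $E$, and $w^{-1}(w(z))=\{z\}$ on it.
\end{proof}

\begin{lem}\label{lem:disc}
In case \textup{(a)} of Theorem \ref{thm:B}, either \textup{(b)} holds, or the moduli
space is transversal for every $J$ and every link in $\Leg$.
\end{lem}

\begin{proof}
By general position the chords are embedded, and two that meet have the same image.
Since the $R_a$ are disjoint, the latter can happen only if $s=2$ and
$\gamma_2(t)=\gamma_1(1-t)$. In that case $\dS=\R\times[0,1]$, and
$\int|X|^2=T_1+T_2=0$ by Stokes' formula. So $w=\gamma_1(y)$, where $\gamma_1$ is
extended to a full trajectory. The function $y$ is harmonic, has bounded gradient,
and takes constant values differing by $1$ on the two edges. Hence $y-t$ is constant
and $w=\gamma_1(t)$. Then $D_w=(\del_\tau+A)\oplus\Delta$ is onto by (E1).
\end{proof}

These two lemmas and Proposition \ref{prop:J} show that, under the hypotheses of
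Theorem \ref{thm:B}, the linearization in $(w,J)$ is onto at every solution. This
gives the last assertion of that theorem. With Lemma \ref{lem:sard} it also gives the
assertion about generic $J$.

\section{Transversality under perturbation of the boundary}\label{sec:bdy}

Fix a smooth $J$. By Lemma \ref{lem:disc} we may assume that there is an isolated
chord $\gamma$. Let $A$ be its operator.

\subsection{Nonresonant links}

For $\kappa=\pi,2\pi,\dots$ consider the following problem for two sections of
$\gamma^*\xi$, in which $A$ stands only for the differential expression:
\begin{equation}\label{eq:model}
Av=\mu v,\qquad(A+\kappa+\mu)G=\kappa e^{i\kappa t}v,\qquad
G+e^{i\kappa t}v=0\ \text{ at }t=0,1 .
\end{equation}
The link does not appear in it. By \eqref{eq:sym}, the boundary conditions $G=\pm v$
make $(v,G)\mapsto(Av,-AG)$ self-adjoint, with compact resolvent. Problem
\eqref{eq:model} is the eigenvalue problem, with eigenvalue $\mu$, for a bounded
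perturbation of this operator. So its spectrum is discrete. Let $\mathcal Z$ be the
countable set consisting of $\pi\Z$ and the real eigenvalues of all these problems.

\begin{defn}
A link in $\Leg$ is \emph{nonresonant} if no sum of one or more eigenvalues of $A$,
repetitions allowed, lies in $\mathcal Z$. Here $A$ has boundary values in $T\vec R$.
\end{defn}

Rotating $T_{\gamma(1)}\vec R$ moves all eigenvalues in the same direction, and so
nonresonant links are residual (Lemma \ref{lem:generic}). In view of Lemma
\ref{lem:sard}, the following proposition completes the proof of Theorem \ref{thm:B}.

\begin{prop}\label{prop:R}
If $\vec R$ is nonresonant, the linearization in $(w,\vec R)$ is onto at every
solution.
\end{prop}

\subsection{Proof of Proposition \ref{prop:R}}

As in Proposition \ref{prop:J}, it suffices to exclude a nonzero $(\eta,g)\in L^q$
that annihilates $D_w\CE$ and all $D_w(Z_h\circ w)$. Suppose there is one. Recall
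that $X\not\equiv0$ by Lemma \ref{lem:inj}.

\smallskip
\noindent\emph{Step 1: the boundary identity.}
The function $g$ differs from the solution in $W^{2,q}\cap W_0^{1,q}$ of
$\Delta g=-\langle V,BX\rangle$ by a function that annihilates the image of the
Dirichlet Laplacian. So the two agree. Thus $\psi$ is in $W^{1,q}$ and is real on the
boundary. Next, $V$ is a weak solution of $P^*V=\psi X$ with the adjoint boundary
condition, which is $V\in T\vec R$. By (E1), the pair $(V,\psi)$ is smooth up to the
boundary and tends to zero on the ends.

For a compactly supported $\zeta+fR_\lambda$ with arbitrary boundary values, pair
\eqref{eq:D} with $(\eta,g)$ and integrate by parts. The interior terms cancel by
\eqref{eq:adj}. Since $g=0$ on the boundary, only $J\nabla_t\zeta$ and $\Delta f$
leave boundary terms, and their sum is
$\int_{\del\dS}(\omega(V,\zeta)+f\psi)\,d\tau$. By \eqref{eq:Z},
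\begin{equation}\label{eq:green}
\int_{\del\dS}\bigl(dh(V)+h(w)\,\psi\bigr)\,d\tau=0
\end{equation}
for every $h\in C^\infty(\vec R)$ that vanishes near the endpoints of the chords.

\smallskip
\noindent\emph{Step 2: the leading term at $\gamma$.}
On the end of $\gamma$ write $X=e^{-\mu\tau}v+O^+(\mu)$, and put
\[
\kappa=\min\{\rho(\psi),\,\rho(V)-\mu\}.
\]
This is finite, by Lemma \ref{lem:adj} and Lemma \ref{lem:ode}(2) applied to the
system \eqref{eq:adj}. We claim that
\begin{equation}\label{eq:lead}
\psi=c\,e^{-\kappa(\tau-it)}+O^+(\kappa),\qquad
V=e^{-(\kappa+\mu)\tau}G(t)+O^+(\kappa+\mu),
\end{equation}
where $c\in\R$ and
\begin{equation}\label{eq:G}
(A+\kappa+\mu)G=c\,e^{i\kappa t}v .
\end{equation}

The formula for $\psi$ is Lemma \ref{lem:ode}(1), since $\langle V,BX\rangle$ decays
at rate at least $\kappa+2\mu$. As $\psi\to0$, we have $c=0$ unless $\kappa$ is a
positive multiple of $\pi$. The first equation of \eqref{eq:adj} now reads
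\[
(-\del_\tau+A)V=c\,e^{-(\kappa+\mu)\tau}e^{i\kappa t}v+O^+(\kappa+\mu).
\]
If $c=0$, apply Lemma \ref{lem:ode}(1) to $V$. Then $G\neq0$ by the definition of
$\kappa$, so $-\kappa-\mu$ is an eigenvalue of $A$. It is negative because $V\to0$.
If $c\neq0$, then $-\kappa-\mu$ is not an eigenvalue, since its sum with $\mu$ lies
in $\pi\Z$. So \eqref{eq:G} has a solution $G$ with boundary values in $T\vec R$, and
we apply Lemma \ref{lem:ode}(1) to $V-e^{-(\kappa+\mu)\tau}G$. This proves the claim.

In both cases \emph{$\kappa/\mu$ is irrational}. Otherwise, if $c=0$, some copies of
the eigenvalues $\mu$ and $-\kappa-\mu$ would add up to $0$. If $c\neq0$, some copies
of $\mu$ would add up to a multiple of $\pi$.

In particular $\kappa\neq0$. On each edge of the end, $\psi$ has a primitive
\[
\phi=-\frac c\kappa e^{-\kappa(\tau-it)}+o(e^{-\kappa\tau}).
\]
For $\kappa>0$ take the primitive that vanishes at infinity, and for $\kappa<0$ take
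any. On that edge,
\begin{equation}\label{eq:N}
V-\phi X=e^{-(\kappa+\mu)\tau}\bigl(N(t)+o(1)\bigr),\qquad
N=G+\frac c\kappa e^{i\kappa t}v .
\end{equation}

The vectors $N(0)$ and $N(1)$ are not both zero. If $c=0$, this is because $N=G$ is
an eigenfunction. If $c\neq0$, their vanishing would make $(v,\kappa G/c)$ a solution
of \eqref{eq:model}, whereas $\mu\notin\mathcal Z$. Fix $t_0\in\{0,1\}$ with
$N(t_0)\neq0$.

\smallskip
\noindent\emph{Step 3: radial test functions.}
Both $v(t_0)$ and $N(t_0)$ are nonzero tangent vectors of $\vec R$. So there are
coordinates $x\in\R^n$ on $\vec R$, centred at $\gamma(t_0)$, in which
$v(t_0)\cdot N(t_0)\neq0$. Put $r=|x|$.

Along the edge $t=t_0$ we have $x=-\mu^{-1}e^{-\mu\tau}(v(t_0)+o(1))$. No other edge
of any end converges to $\gamma(t_0)$, because $\gamma$ is isolated. At a boundary
point mapped to $\gamma(t_0)$, the velocity $X$ vanishes to at most finite order. So
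in a coordinate centred there,
\begin{equation}\label{eq:finite}
x=\tau^mx_1(\tau),\qquad x_1\text{ smooth},\quad x_1(0)\neq0 .
\end{equation}
Such points are therefore finite in number. For small $r_0$, the part of $\del\dS$
where $0<r<r_0$ thus consists of finitely many \emph{branches}: a tail of the edge
$t=t_0$, and two intervals adjacent to each point \eqref{eq:finite}. The function $r$
maps each branch diffeomorphically onto $(0,r_0)$.

On each branch take a primitive $\phi$ of $\psi$, using the one from Step 2 on the
tail, and regard
\[
\Phi=\frac{x\cdot(V-\phi X)}{x\cdot X}
\]
as a function of $r$. Insert $h=H(r)$, with $H\in C_c^\infty(0,r_0)$, in
\eqref{eq:green}, and integrate the second term by parts. The result is
\[
\int_0^{r_0}H'(r)\sum_{\text{branches}}\pm\,\Phi(r)\,dr=0 ,
\]
with signs given by the orientations. Hence $\sum\pm\Phi$ is constant.

On a branch of type \eqref{eq:finite}, the function
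$r\Phi=(x\cdot V)/\del_\tau r-r\phi$ is smooth in $\tau$ up to $\tau=0$, and $\tau$
is a smooth function of $r^{1/m}$. Since the sum is constant, $r\Phi$ on the tail is
also a smooth function of $r^{1/m}$ up to $r=0$, where $m$ is now a common multiple
of the orders that occur. But by \eqref{eq:N}, on the tail
\[
\Phi=e^{-\kappa\tau}
\left(\frac{v(t_0)\cdot N(t_0)}{v(t_0)\cdot v(t_0)}+o(1)\right),
\qquad\text{so}\qquad r\Phi\sim C\,r^{1+\kappa/\mu},\quad C\neq0 .
\]
The exponent is irrational, which contradicts Taylor's theorem. \qed

\begin{rem}\label{rem:moving}
One may also let the link vary freely near a given link in general position,
continuing each chord by nondegeneracy. In Subsection \ref{subsec:param} the function
$h$ is then unconstrained, and $\Psi_h$ is adjusted by isotopy extension so that it
also carries the chords of $\vec R$ to those of $\vec R_h$. Theorem \ref{thm:B} holds
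in this parameter space with the same proof. Indeed, Proposition \ref{prop:R} uses
only perturbations that leave the chords alone, and the sets in the proof of Lemma
\ref{lem:generic} remain closed when $\gamma$ moves.
\end{rem}

\begin{exm}\label{exm:square}
Some condition on the link is needed in Proposition \ref{prop:R}. Take $\R^3$ with
$\lambda=dz-y\,dx$, and identify $\xi$ with $\C$ by $dx+i\,dy$. For the trivial
connection, $\Theta=0$. Let $\dS$ be the unit square without its corners. Lift its
sides to four disjoint Legendrian arcs and complete these to a link. The graph $w$ of
the bounded harmonic extension of their height is an embedded solution, with
nondegenerate chords over the corners.

The form $\eta=dx-i\,dy$ decays exponentially in the strip-like coordinates. It
restricts to $dw$ on the horizontal sides and to $-dw$ on the vertical ones. So
$(\eta,0)$ annihilates the image of $D_w$. Its pairing with $D_w(Z_h\circ w)$ is
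$\int_{\del\dS}dh(\eta)$, a signed sum of values of $h$ at the endpoints of the
chords. This vanishes for every $h$ tangent to $\Leg$, so the linearization in
$(w,\vec R)$ is not onto. Here $A$ has spectrum $\frac\pi2+\pi\Z$, and the link is
resonant.
\end{exm}

\part{Evaluation transversality}

\section{The interior and boundary evaluation maps}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $(w,J)\in\Minj$ and $z\in\dS$. Let $u\in T_{w(z)}M$, with $u$ tangent to $\vec R$
if $z$ is a boundary point. Choose any $Y_0\in T_w\CW$ with $Y_0(z)=u$. Proposition
\ref{prop:J}, with $\Gamma=\{z\}$, provides $(Y,L)$ such that
\[
D_wY+(LJX,0)=-D_wY_0,\qquad Y(z)=0 .
\]
Then $(Y_0+Y,L)$ is tangent to $\Minj$, and the derivative of evaluation at $z$ sends
it to $u$.
\end{proof}

The same proof, with a larger $\Gamma$, applies to simultaneous evaluation at any
finite set of distinct points.

\appendix

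\section{Generic nonresonance of a Reeb chord}

\begin{lem}\label{lem:generic}
Fix $J$ and an isolated chord $\gamma$. The nonresonant links are residual in $\Leg$.
\end{lem}

\begin{proof}
For $m\geq1$, consider the links for which some nonempty sum of at most $m$
eigenvalues in $[-m,m]$ either lies in $\pi\Z$ or is an eigenvalue of
\eqref{eq:model} with $\kappa\leq m$. This set is closed, since normalized solutions
of the ordinary differential equations involved have convergent subsequences. These
sets exhaust the resonant links. So it suffices to show that nonresonant links are
dense.

By varying the Hessian of $h$ at $\gamma(1)$, with $h$ supported near that point, we
obtain a smooth family $\vec R_\theta\in\Leg$ through $\vec R$ with
$T_{\gamma(1)}\vec R_\theta=e^{i\theta}T_{\gamma(1)}\vec R$. The link is unchanged
near $\gamma(0)$. After conjugation by $e^{i\theta t}$, the corresponding operators
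form a real analytic self-adjoint family with fixed domain and compact resolvent. By
Rellich's theorem \cite[Theorem VII.3.9]{Ka}, their spectra consist of countably many
analytic branches $\mu_\theta$, with analytic $L^2$-normalized eigenfunctions
$v_\theta$. Integrating \eqref{eq:sym} gives
\[
(\mu_\theta-\mu_{\theta'})\int_0^1\langle v_\theta,v_{\theta'}\rangle\,dt
=\omega\bigl(v_\theta(1),v_{\theta'}(1)\bigr)
=\tan(\theta'-\theta)\,\langle v_\theta(1),v_{\theta'}(1)\rangle .
\]
Hence $d\mu_\theta/d\theta=-|v_\theta(1)|^2<0$. Each of the countably many sums of
branches is thus strictly decreasing, and lies in the countable set $\mathcal Z$ for
only countably many $\theta$. For all other $\theta$ the link $\vec R_\theta$ is
nonresonant.
\end{proof}

\end{document}
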